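\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Axis-parallel rectangles with piercing ratio\\ and LP gap approaching $9/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\eps>0$ we construct a family of axis-parallel rectangles whose piercing number, and even its fractional packing number, is at least $9/2-\eps$ times its packing number. The best previous constant for both ratios was $5/2$. The proof rests on a transfer theorem: the supremum of either ratio does not change if piercing and fractional packing are measured on the \emph{open} rectangles while packing is measured on the \emph{closed} ones. A related construction gives families with clique number at most $k$ and chromatic number at least $5k-8$. The best previous lower bound was $3k$.
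\end{abstract}

\section{Introduction}

A \emph{rectangle} is a set $[a,b]\times[c,d]$ with $a<b$ and $c<d$. All families are finite. A \emph{packing} in a family $\F$ is a subfamily of pairwise disjoint members, and $\nu(\F)$ is the largest size of a packing. The \emph{piercing number} $\tau(\F)$ is the least size of a point set meeting every member. The \emph{fractional packing number} is
\[
\alpha^*(\F)=\max\Bigl\{\sum_{R\in\F}x_R:\ x\ge0,\ \sum_{R\ni p}x_R\le1\text{ for all }p\in\mathbb R^2\Bigr\}.
\]
Then $\nu\le\alpha^*\le\tau$. We write $\omega(\F)$ and $\chi(\F)$ for the clique number and chromatic number of the intersection graph. Pairwise intersecting rectangles have a common point. So $\omega(\F)$ is the largest number of members through one point, and $\alpha^*$ is the standard clique relaxation of the Maximum Independent Set of Rectangles problem.

\subsection*{Previous results}

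Wegner \cite{Weg} conjectured that $\tau\le2\nu-1$, and Gy\'arf\'as and Lehel \cite{GL} asked whether $\tau=O(\nu)$. A construction of Jel\'inek (see \cite{CFPS}) has $\tau/\nu\to2$. Ajwani, Gajjala, Raman and Ray \cite{AGRR} disproved Wegner's conjecture. The best known lower bound on both $\sup\tau/\nu$ and $\sup\alpha^*/\nu$ is $5/2$. It is proved by Bal \cite{Bal} and, with triangle-free families, in the revised version of \cite{AGRR}. That paper also shows that $\alpha^*\le3\nu$ for triangle-free families. In general, $\alpha^*=O(\nu\log\log\nu)$ \cite{CC,CFPS}, and Rao, Eom and Kim \cite{REK} proved $\tau=O(\nu\log\log\nu\,\log\log\log\nu)$.

For colourings, Chalermsook and Walczak \cite{CW} proved $\chi=O(\omega\log\omega)$. The best known lower bound is $3\omega$, stated by Kostochka \cite{Kos}. Krawczyk and Walczak \cite{KW} give a construction with $\chi=3\omega-2$.

\subsection*{New results}

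\begin{theorem}\label{thm:main}
For every integer $k\ge4$ and every $\eps>0$ there is a nonempty family $\F$ of rectangles with
\[
\omega(\F)\le k\qquad\text{and}\qquad|\F|\ge\Bigl(\frac92-\eps\Bigr)(k-2)\,\nu(\F).
\]
Moreover, for infinitely many $n$ there is a family $\F$ of $n$ rectangles with
\[
\tau(\F)\ \ge\ \alpha^*(\F)\ \ge\ \Bigl(\frac92-O\Bigl(\frac{\log\log n}{\log n}\Bigr)\Bigr)\nu(\F).
\]
\end{theorem}

The families are explicit and unweighted. Since $\alpha^*(\F)\ge|\F|/\omega(\F)$, the ratio $5/2$ is already exceeded with clique number at most $5$. The interpolation theorem of \cite{Bal} extends accordingly.

\begin{corollary}\label{cor:interp}
Every rational number in $[1,9/2)$ equals $\alpha^*(\F)/\nu(\F)$ for some family $\F$ of rectangles. The same holds for $\tau(\F)/\nu(\F)$.
\end{corollary}

Theorem~\ref{thm:main} comes from a general principle. Let $\G^\circ$ denote the family of interiors of the members of $\G$.

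\begin{theorem}[Transfer]\label{thm:transfer}
Let $\G$ be a nonempty family of rectangles, and let $K\ge2$ and $w\ge1$ be integers. Put $\eta=(w/(w+1))^2$. There is a family $\F$ of rectangles with
\[
\frac{\tau(\F)}{\nu(\F)}\ge\frac{\eta K}{K+2}\cdot\frac{\tau(\G^\circ)}{\nu(\G)}
\qquad\text{and}\qquad
\frac{\alpha^*(\F)}{\nu(\F)}\ge\frac{\eta K}{K+2}\cdot\frac{\alpha^*(\G^\circ)}{\nu(\G)}.
\]
If the members of $\G$ have pairwise disjoint interiors, then also
\[
\omega(\F)\le K+2\qquad\text{and}\qquad\frac{|\F|}{\nu(\F)}\ge\eta K\,\frac{|\G|}{\nu(\G)}.
\]
\end{theorem}

Thus $\sup\tau(\F)/\nu(\F)=\sup\tau(\G^\circ)/\nu(\G)$, and likewise for $\alpha^*$. Two rectangles that merely touch may be treated as intersecting when we pack and as disjoint when we pierce. Four squares around a common corner therefore already give the ratio $4$. A better choice of $\G$ gives $9/2$.

The same idea improves the lower bound for colouring.

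\begin{theorem}\label{thm:colour}
For every integer $k\ge4$ there is a family $\F$ of rectangles with $\omega(\F)\le k$ and $\chi(\F)\ge5k-8$.
\end{theorem}

\subsection*{Method and credit}

We superimpose $K$ layers of copies of $\G$, with very different aspect ratios. The layers cross in such a way that all of them together have almost the same packing number as a single layer. Narrower layers avoid the vertical boundaries of wider ones, and shorter layers avoid the horizontal boundaries of taller ones. Hence a point lies on boundaries in at most two layers. The contacts inside $\G$ restrict packings in every layer, but add only $2$ to the clique number.

The packing bound uses a Hall-type condition on rows and columns. Such conditions drive the grid composition of \cite{AGRR} and the iterated crossbar of \cite{Bal}, and go back to the filter beds of Asplund and Gr\"unbaum \cite{AG}. Layers of equal-area boxes indexed by digits also appear in \cite{PT,Tom}. There are three new ingredients:
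\begin{itemize}
\item a family of touching rectangles whose packings contain only about $2/9$ of its members (Section~\ref{sec:ladder});
\item an averaging lemma that gives \emph{any} family the Hall-type condition at negligible cost (Section~\ref{sec:average});
\item the additive accounting of contacts across layers (Section~\ref{sec:stack}).
\end{itemize}
All proofs are self-contained.

\section{A ladder of touching rectangles}\label{sec:ladder}

For $m\ge1$ we define a family $\LL_m$ made of $m+1$ \emph{blocks} and $m$ \emph{cores}; see Figure~\ref{fig:ladder}. For $0\le i\le m$, block $i$ consists of the four unit squares that have $(4i,2)$ as a corner. For $1\le i\le m$, put $h=4i-2$. Core $i$ consists of the five rectangles
\begin{gather*}
E_i=[h-2,h+2]\times[3,4],\\
P_i^-=[h-1,h]\times[1,3],\qquad P_i^+=[h,h+1]\times[1,3],\\
U_i^-=[h-2,h]\times[0,1],\qquad U_i^+=[h,h+2]\times[0,1].
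\end{gather*}
The $9m+4$ members of $\LL_m$ have pairwise disjoint interiors.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
\foreach \i in {0,1,2,3}{
  \draw[fill=gray!25] (4*\i-1,1) rectangle (4*\i+1,3);
  \draw (4*\i,1)--(4*\i,3);
  \draw (4*\i-1,2)--(4*\i+1,2);
}
\foreach \i in {1,2,3}{
  \draw (4*\i-4,3) rectangle (4*\i,4);   \node at (4*\i-2,3.5) {$E_{\i}$};
  \draw (4*\i-3,1) rectangle (4*\i-2,3); \node at (4*\i-2.5,2) {$P_{\i}^-$};
  \draw (4*\i-2,1) rectangle (4*\i-1,3); \node at (4*\i-1.5,2) {$P_{\i}^+$};
  \draw (4*\i-4,0) rectangle (4*\i-2,1); \node at (4*\i-3,.5) {$U_{\i}^-$};
  \draw (4*\i-2,0) rectangle (4*\i,1);   \node at (4*\i-1,.5) {$U_{\i}^+$};
}
\end{tikzpicture}
\caption{The family $\LL_3$. The blocks are shaded. Rectangles are closed, so two rectangles that share only a corner still intersect.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
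$\nu(\LL_m)\le2m+1$.
\end{lemma}

\begin{proof}
Let $\I$ be a packing. It contains at most one square of each block. In core $i$, the four rectangles $P_i^\pm,U_i^\pm$ share the point $(4i-2,1)$, and $E_i$ meets both $P_i^-$ and $P_i^+$. So $\I$ contains at most two members of core $i$. If it contains two, call the core \emph{heavy}. The two members are then $E_i$ and one of $U_i^\pm$.

Assign a heavy core $i$ to block $j=i$ if $U_i^+\in\I$, and to block $j=i-1$ if $U_i^-\in\I$. In both cases the two chosen members of the core cover the points $(4j,1)$ and $(4j,3)$. Every square of block $j$ contains one of these points, so $\I$ contains no square of block $j$.

Only cores $j$ and $j+1$ can be assigned to block $j$. They are not both heavy, because $E_j$ meets $E_{j+1}$. Hence, if $t$ cores are heavy, at least $t$ blocks are unused, and
\[
|\I|\le(m+t)+(m+1-t)=2m+1.\qedhere
\]
\end{proof}

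\section{Averaging over translates}\label{sec:average}

Let $\J$ be a family of rectangles with integer coordinates. Let $X(\J)$ be the set of integers $j$ such that $[j,j+1]$ lies in the $x$-projection of some member of $\J$. Define $Y(\J)$ in the same way using $y$-projections. These are the unit columns and unit rows used by $\J$.

\begin{lemma}\label{lem:average}
Let $\G$ be a nonempty family of rectangles in $[0,q]^2$, where $q$ and all coordinates are integers and all side lengths are at least $w$. Put
\[
s=q+2,\qquad Q=s^2+q,\qquad\lambda=\Bigl(1+\frac1w\Bigr)\nu(\G).
\]
Let $\HH$ be the union of the $s^2$ translates
\[
\G+(sa+b,\ sb+a),\qquad a,b\in\{0,\dots,s-1\}.
\]
These translates lie in pairwise disjoint squares inside $[0,Q]^2$, and every packing $\J\subseteq\HH$ satisfies
\begin{equation}\label{eq:hall}
|\J|\le\lambda\,|X(\J)|\qquad\text{and}\qquad|\J|\le\lambda\,|Y(\J)|.
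\end{equation}
\end{lemma}

\begin{proof}
The translation vectors have coordinates in $[0,s^2-1]$, so $\HH$ lies in $[0,Q]^2$. Two of these vectors differ by $(sa'+b',sb'+a')$ for some integers $(a',b')\ne(0,0)$. By symmetry assume $|a'|\ge|b'|$. Then $|sa'+b'|\ge(s-1)|a'|>q$, so the two translates of $[0,q]^2$ are disjoint.

Let $\J\subseteq\HH$ be a packing, and consider the union of its $x$-projections. The components of this union are intervals with integer endpoints. Each has length at least $w$, and their total length is $|X(\J)|$. Fix a component $[t,t+L]$.

For $z\in\mathbb Z$, let $f(z)$ be the packing number of the members of $\G$ whose $x$-projection lies in $[z,z+L]$. The translate with horizontal shift $sa+b$ contains at most $f(t-sa-b)$ members of $\J$ that project into $[t,t+L]$. The shifts $sa+b$ are distinct integers. So at most $\sum_{z\in\mathbb Z}f(z)$ members of $\J$ project into this component.

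As $z$ runs through one residue class modulo $L+1$, the closed intervals $[z,z+L]$ are pairwise disjoint. Packings of $\G$ lying over these intervals can be combined, so the sum of $f$ over the class is at most $\nu(\G)$. Therefore
\[
\sum_{z\in\mathbb Z}f(z)\le(L+1)\,\nu(\G)\le\lambda L.
\]
Summing over the components gives the first inequality in \eqref{eq:hall}. The second is symmetric, since the vertical shifts $sb+a$ are also distinct.
\end{proof}

\section{Stacking layers}\label{sec:stack}

In this section $\HH$ is a family of rectangles with integer coordinates in $[0,Q]^2$ whose packings satisfy \eqref{eq:hall}, and $K\ge2$ is an integer.

For a letter $j\in\{0,\dots,Q-1\}$, let
\[
\varphi_j(t)=j+\frac13+\frac{t}{3Q}.
\]
This maps $[0,Q]$ onto the middle third of $[j,j+1]$. For a word $u=u_1\cdots u_\ell$ of length $|u|=\ell$, put
\[
\varphi_u=\varphi_{u_1}\circ\dots\circ\varphi_{u_\ell},\qquad D_u=\varphi_u([0,Q]).
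\]
The empty word gives the identity map. We have $D_{uj}=\varphi_u([j+\frac13,j+\frac23])\subseteq D_u$, and two facts follow.

\begin{itemize}
\item[(D1)] Distinct words of the same length have disjoint intervals $D_u$.
\item[(D2)] If $x\in D_u\cap D_{u'}$ and $|u|<|u'|$, then $\varphi_u^{-1}(x)$ is not an integer.
\end{itemize}
Fact (D1) holds by induction on the length. For (D2), fact (D1) shows that $u$ is a prefix of $u'$, so $x\in D_{uj}$ for some letter $j$.

A \emph{node} is a pair of words $e=(u,v)$ with $|u|+|v|=K-1$. Its \emph{level} is $|u|\in\{0,\dots,K-1\}$, and its \emph{box} is $D_u\times D_v$. The map
\[
\Phi_e(x,y)=(\varphi_u(x),\varphi_v(y))
\]
sends $[0,Q]^2$ onto this box. There are $KQ^{K-1}$ nodes. We place a copy of $\HH$ in the box of each node:
\[
\F=\{\Phi_e(R):\ e\text{ a node},\ R\in\HH\}.
\]
The level of $\Phi_e(R)$ is the level of $e$. Boxes of the same level are disjoint by (D1). A rectangle of level $\ell$ has width between $(3Q)^{-\ell}$ and $Q(3Q)^{-\ell}$, so different levels have different widths. Thus the rectangles $\Phi_e(R)$ are all distinct, and $|\F|=KQ^{K-1}|\HH|$.

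\subsection{Packings}

\begin{lemma}\label{lem:packing}
$\nu(\F)\le\lambda Q^K$.
\end{lemma}

\begin{proof}
Fix a packing $\I\subseteq\F$. A \emph{tile} is a pair of words $(u,v)$ with $|u|+|v|=K$. Say that a rectangle $A\times B\in\I$ \emph{blocks} the tile $(u,v)$ if its level is less than $|u|$ and
\[
A\supseteq D_u,\qquad B\subseteq D_v.
\]
Let $b_\ell$ be the number of blocked tiles whose first word has length $\ell$. Then $b_0=0$ and $b_K\le Q^K$.

Fix a node $e=(u,v)$ of level $\ell$. It has $Q$ \emph{row tiles} $(u,vi)$ and $Q$ \emph{column tiles} $(uj,v)$, where $i$ and $j$ are letters. Let $r_e$ and $c_e$ be the numbers of its blocked row tiles and blocked column tiles. Let $\J_e=\{R\in\HH:\Phi_e(R)\in\I\}$, which is a packing in $\HH$. We claim that
\begin{equation}\label{eq:increment}
|\J_e|\le\lambda\,(c_e-r_e).
\end{equation}

\emph{Case 1: $r_e=0$.} Let $j\in X(\J_e)$. Some member of $\Phi_e(\J_e)$ has an $x$-projection containing $\varphi_u([j,j+1])\supseteq D_{uj}$. Its $y$-projection lies in $D_v$ and its level is $\ell$, so it blocks $(uj,v)$. Hence $c_e-r_e\ge|X(\J_e)|$.

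\emph{Case 2: $r_e>0$.} A rectangle that blocks a row tile $(u,vi)$ also blocks every column tile $(uj,v)$, because $D_{uj}\subseteq D_u$ and $D_{vi}\subseteq D_v$. So $c_e=Q$.

Now let $i\in Y(\J_e)$. Some $A'\times B'\in\Phi_e(\J_e)$ has $A'\subseteq D_u$ and $B'\supseteq D_{vi}$. A rectangle $A\times B$ blocking $(u,vi)$ would have level less than $\ell$, so it would be a different member of $\I$. Both rectangles would contain the nonempty set $A'\times B$, which is impossible. So $(u,vi)$ is not blocked. Hence $r_e\le Q-|Y(\J_e)|$, that is, $c_e-r_e\ge|Y(\J_e)|$.

In both cases \eqref{eq:hall} gives \eqref{eq:increment}.

Let $0\le\ell\le K-1$. Each tile whose first word has length $\ell$ is a row tile of exactly one node of level $\ell$. Each tile whose first word has length $\ell+1$ is a column tile of exactly one node of level $\ell$. Summing \eqref{eq:increment} over these nodes shows that $\I$ has at most $\lambda(b_{\ell+1}-b_\ell)$ members of level $\ell$. Summing over $\ell$ gives $|\I|\le\lambda(b_K-b_0)\le\lambda Q^K$.
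\end{proof}

\subsection{Points}

For $z\in\mathbb R^2$, let $N(z)$ be the set of centres of those closed unit squares of the integer grid that contain $z$. Then $|N(z)|$ is $1$, $2$ or $4$ according as $z$ has $0$, $1$ or $2$ integer coordinates. For a point $p$ and a node $e$, put $N_e(p)=N(\Phi_e^{-1}(p))$ if $p$ lies in the box of $e$, and $N_e(p)=\emptyset$ otherwise. Each $R\in\HH$ is a union of closed unit grid squares, so
\begin{equation}\label{eq:interior}
p\in\Phi_e(R)\quad\Longrightarrow\quad\text{the interior of $R$ contains a point of }N_e(p).
\end{equation}

\begin{lemma}\label{lem:points}
Every point $p$ satisfies $\sum_e|N_e(p)|\le K+2$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_t$ be the nodes whose boxes contain $p$. Their levels are distinct, so $t\le K$. List them by increasing level. Along this list the first words get longer and the second words get shorter. By (D2), the first coordinate of $\Phi_{e_i}^{-1}(p)$ can be an integer only for $i=t$, and the second coordinate only for $i=1$. If $t\le1$, the sum is at most $4\le K+2$. If $t\ge2$, it is at most $2+(t-2)+2\le K+2$.
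\end{proof}

\begin{lemma}\label{lem:lower}
We have
\[
\tau(\F)\ge\frac{KQ^{K-1}}{K+2}\,\tau(\HH^\circ)
\qquad\text{and}\qquad
\alpha^*(\F)\ge\frac{KQ^{K-1}}{K+2}\,\alpha^*(\HH^\circ).
\]
If the members of $\HH$ have pairwise disjoint interiors, then $\omega(\F)\le K+2$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set piercing $\F$. By \eqref{eq:interior}, for every node $e$ the set $\bigcup_{p\in S}N_e(p)$ pierces $\HH^\circ$. By Lemma~\ref{lem:points},
\[
KQ^{K-1}\tau(\HH^\circ)\le\sum_{p\in S}\sum_e|N_e(p)|\le(K+2)|S|.
\]

Next let $(x_R)$ be a fractional packing of $\HH^\circ$, and give $\Phi_e(R)$ the weight $x_R$. By \eqref{eq:interior}, the members of $\Phi_e(\HH)$ through a point $p$ have total weight at most $|N_e(p)|$. So the members of $\F$ through $p$ have total weight at most $K+2$. Dividing all weights by $K+2$ gives the bound on $\alpha^*(\F)$. If the interiors are disjoint, we may take $x_R=1$ for all $R$, and the same count gives $\omega(\F)\le K+2$.
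\end{proof}

\section{Proofs of the packing results}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Applying an increasing homeomorphism to each axis changes none of the parameters of $\G$ or $\G^\circ$. So we may assume that all coordinates are nonnegative integer multiples of $w$. Then $\G$ lies in $[0,q]^2$ for some integer $q\ge w$, and all side lengths are at least $w$.

Take $\HH$, $s$, $Q$ and $\lambda$ from Lemma~\ref{lem:average}, and build $\F$ as in Section~\ref{sec:stack}. The $s^2$ translates of $\G$ lie in disjoint squares, so
\[
\tau(\HH^\circ)=s^2\tau(\G^\circ),\qquad\alpha^*(\HH^\circ)=s^2\alpha^*(\G^\circ),\qquad|\HH|=s^2|\G|.
\]
For the same reason, $\HH$ has pairwise disjoint interiors whenever $\G$ does. Since $Q/s^2=1+q/s^2\le1+1/w$, Lemma~\ref{lem:packing} gives
\[
\nu(\F)\le\Bigl(1+\frac1w\Bigr)\nu(\G)\,Q^K\le\eta^{-1}s^2Q^{K-1}\nu(\G).
\]
Combining this with Lemma~\ref{lem:lower} and with $|\F|=KQ^{K-1}s^2|\G|$ proves all the assertions.
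\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transfer} to $\G=\LL_m$. By Lemma~\ref{lem:ladder} we get
\[
\omega(\F)\le K+2,\qquad
\frac{|\F|}{\nu(\F)}\ge K\Bigl(\frac{w}{w+1}\Bigr)^2\,\frac{9m+4}{2m+1}.
\]
Taking $K=k-2$, with $m$ and $w$ large, proves the first assertion.

For the second, take $K=m=w=t$ and let $t\to\infty$. The uniform weights $1/(t+2)$ form a fractional packing of $\F$, so
\[
\frac{\alpha^*(\F)}{\nu(\F)}\ge\frac{t}{t+2}\Bigl(\frac{t}{t+1}\Bigr)^2\,\frac{9t+4}{2t+1}=\frac92-O(1/t).
\]
In the proof of Theorem~\ref{thm:transfer} we may normalize $\LL_t$ by translating it by $(1,0)$ and scaling by $t$. Then $q=t(4t+2)$ and $Q=\Theta(t^4)$. Hence $n=|\F|=tQ^{t-1}s^2(9t+4)$ satisfies $\log n=\Theta(t\log t)$, which gives $1/t=O(\log\log n/\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interp}]
We repeat the argument of \cite{Bal}. A single rectangle has ratio $1$. Let $\rho\in(1,9/2)$ be rational. By Theorem~\ref{thm:main} there is a family $\F$ with $b/a>\rho$, where $a=\nu(\F)$ and $b$ is $\alpha^*(\F)$ or $\tau(\F)$, as required. In both cases $b$ is rational. Choose a positive integer $M$ such that $N=M(b-\rho a)/(\rho-1)$ is an integer. All three parameters add over families placed far apart. So $M$ copies of $\F$ together with $N$ isolated rectangles have ratio $(Mb+N)/(Ma+N)=\rho$.
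\end{proof}

\section{Colouring}

We combine the same treatment of contacts with the pigeonhole adversary of Kierstead and Trotter \cite{KT}. The adversary's choices are encoded by nested vertical strips, as in \cite{AG,KW}.

Let $d\ge1$. A \emph{$d$-system} is a family of rectangles in $[0,1]^2$ together with a nonempty finite set of \emph{probes}. The probes are pairwise disjoint closed subintervals of $[0,1]$ of positive length. We require that
\begin{itemize}
\item every point lies in at most $\max(d+1,4)$ rectangles;
\item every point whose $x$-coordinate is in a probe lies in at most $d$ rectangles.
\end{itemize}
A probe \emph{sees} a rectangle if it is contained in the rectangle's $x$-projection. The system \emph{forces $c$ colours} if, in every proper colouring, some probe sees rectangles of at least $c$ colours.

\begin{lemma}\label{lem:colour}
Let $\G$ be a family of rectangles with pairwise disjoint interiors and $\chi(\G)\ge g\ge1$. If some $d$-system $\Sigma$ forces $c$ colours, then some $(d+1)$-system forces $c+g$ colours.
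\end{lemma}

\begin{proof}
Assume that $\G$ has integer coordinates in $[0,q]^2$, with $q$ an integer. Put $T=q\,2^{c+g}$.

\emph{Construction.} Start with no rectangles and the single probe $[0,1]$. Perform $g$ rounds, drawn in $g$ pairwise disjoint horizontal slabs of the unit square. For each round, fix disjoint closed intervals $Z_1<\dots<Z_T$ of positive length in the interior of the $y$-range of its slab. Call them \emph{bands}. The round has $T$ ordinary steps and one closing step.

In ordinary step $i$, do the following for each current probe $P$. Draw a copy of $\Sigma$ scaled into $P\times Z_i$, and replace $P$ by the probes of that copy.

In the closing step, do the following for each current probe $P$. Choose pairwise disjoint closed intervals $P_\sigma\subseteq P$ of positive length, one for each set $\sigma=\{i_1<\dots<i_q\}\subseteq\{1,\dots,T\}$. For each $\sigma$, choose heights $y_0<\dots<y_q$ inside the slab and outside all bands, such that $Z_{i_r}\subseteq(y_{r-1},y_r)$ for $r=1,\dots,q$. Cut $P_\sigma$ into $q$ equal intervals, called columns. The columns and the heights define a $q\times q$ grid. Draw a copy of $\G$ on this grid. Finally, replace $P$ by the middle thirds of all columns of all the $P_\sigma$.

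Each probe is replaced by a nonempty set of subintervals. Consequently, once a copy of $\Sigma$ or $\G$ has been drawn, all later probes meet its $x$-range only inside the probes created with that copy.

\emph{The result is a $(d+1)$-system.} A point $p=(x,y)$ lies in the box of at most one copy of $\Sigma$ and in the grid of at most one copy of $\G$. There are three cases.
\begin{itemize}
\item Suppose $p$ is in no grid. Then it lies in at most $\max(d+1,4)$ rectangles, and in at most $d$ if $x$ is in a final probe.
\item Suppose $p$ is in a grid and $y$ is in no band. Then only the copy of $\G$ contributes. It contributes at most $4$ rectangles. If $x$ is in a final probe, then $p$ is on no vertical grid line, so it contributes at most $2\le d+1$.
\item Suppose $p$ is in a grid and $y$ is in a band. Then $x$ lies in a probe that was current just before the closing step of this round, so the copy of $\Sigma$ contributes at most $d$. Also $p$ is on no horizontal grid line. So the copy of $\G$ contributes at most $2$, and at most $1$ if $x$ is in a final probe.
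\end{itemize}
Thus $p$ lies in at most $\max(d+2,4)$ rectangles, and in at most $d+1$ if $x$ is in a final probe.

\emph{The system forces $c+g$ colours.} Suppose that in some proper colouring every final probe sees fewer than $c+g$ colours. The same then holds for every intermediate probe, since it contains a final one. We follow a nested sequence of probes through the construction. The set of colours seen never shrinks along this sequence.

In ordinary step $i$, move to a probe of the newly drawn copy of $\Sigma$ that sees a set $S_i$ of at least $c$ colours in that copy. Let $P$ be the probe reached after step $T$, and let $U$ be the set of colours that $P$ sees. Every $S_i$ is a subset of $U$, and $|U|<c+g$. By the choice of $T$, there is a set $\sigma$ of $q$ indices for which the sets $S_i$ are all equal to one set $S$.

Consider the copy of $\G$ over $P_\sigma$. Each of its rectangles has its $x$-projection inside $P$, and its $y$-projection contains $Z_i$ for some $i\in\sigma$. It therefore meets rectangles of all colours in $S$. So this copy uses at least $g$ colours outside $S$. Since $|U\setminus S|<g$, one of its rectangles has a colour outside $U$. In the closing step, move to the middle third of a column of that rectangle.

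The number of colours seen is at least $c$ after the very first step, and it increases in each of the $g$ closing steps. So the final probe of the sequence sees at least $c+g$ colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
The family $\LL_1$ has $13$ members and $\nu(\LL_1)\le3$, so $\chi(\LL_1)\ge5$. The unit square with the probe $[0,1]$ is a $1$-system that forces one colour. Applying Lemma~\ref{lem:colour} $k-2$ times with $\G=\LL_1$ gives a $(k-1)$-system that forces $1+5(k-2)=5k-9$ colours.

Add the rectangle $P\times[0,1]$ for each probe $P$. Since $k\ge4$, every point still lies in at most $k$ rectangles. Each added rectangle meets all rectangles seen by its probe. So every proper colouring uses at least $5k-8$ colours.
\end{proof}

\section{Remarks}

Our results do not decide whether $\tau/\nu$, $\alpha^*/\nu$ or $\chi/\omega$ is bounded for rectangles. Our families are large, and we do not reduce the size of the $64$-rectangle counterexample to Wegner's conjecture in \cite{AGRR,Bal}.

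By Theorem~\ref{thm:transfer}, any single family with $\tau(\G^\circ)>\frac92\nu(\G)$ would improve our piercing bound. By Lemma~\ref{lem:colour}, a $6$-chromatic family with disjoint interiors would improve $5k-8$ to $6k-10$. Families with disjoint interiors that need five colours were known before \cite{BEH}, and six colours always suffice \cite{BMW}. So obtaining a constant above $6$ by our constructions would require a starting family whose interiors overlap.

\end{document}
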